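\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pg}{P_{2\gamma}}
\newcommand{\Qg}{Q_{2\gamma}}
\newcommand{\cY}{\mathcal{Y}_\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Limit of sharp fractional Sobolev inequalities]{Limit of Sharp Fractional Sobolev Inequalities: Conformal Infinities and Remainder Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the sharp Sobolev constant of order $2\gamma$ on the conformal infinity $M^n$ of a Poincar\'e--Einstein manifold to second order at $\gamma=n/2$. This gives a criterion, necessary and sufficient when the total $Q$-curvature is positive, for the sharp Moser--Trudinger--Onofri inequality on $M$ to be the limit of the sharp fractional Sobolev inequalities. On the round sphere we show that the best Bianchi--Egnell constants, and their extremals, also pass to the limit.
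\end{abstract}

\maketitle

\section{Introduction}

In this paper we study Branson's continuation from Sobolev to Moser--Trudinger--Onofri inequalities in two situations where the best constants are not known explicitly. The first is the conformal infinity of a general Poincar\'e--Einstein manifold. The second is the round sphere with the optimal remainder term added.

Let $\Pg$ be the fractional GJMS operators on a conformal infinity $(M^n,[h])$, $n\ge2$. Throughout,
$$a=\frac n2-\gamma,\qquad q=\frac na,\qquad p=\frac n{n-a}.$$
Let $Y_\gamma(M)$ be the best constant in
\begin{equation}\label{sob}
Y_\gamma(M)\|f\|_q^2\le\int_Mf\Pg f,\qquad f\in H^\gamma(M).
\end{equation}
Write $\Pg1=a\Qg$, $Q=Q_n$ and $\int_M\Qg=\kappa+a\kappa'+O(a^2)$. The sharp Moser--Trudinger--Onofri inequality is $F\ge\Lambda$, where
\begin{equation}\label{mto}
F(\omega)=\int_M(\omega P_n\omega+2Q\omega)-\frac{2\kappa}n\ln\int_Me^{n\omega},\qquad\Lambda=\inf_{H^{n/2}(M)}F .
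\end{equation}
The continuation consists in putting $f=e^{a\omega}$ in (\ref{sob}) and dividing by $a^2$. It succeeds if $\Lambda$ is finite and
\begin{equation}\label{lim}
\lim_{a\to0+}\frac1{a^2}\Big(\int_Me^{a\omega}\Pg e^{a\omega}-Y_\gamma(M)\|e^{a\omega}\|_q^2\Big)=F(\omega)-\Lambda\qquad\text{for all }\omega\in C^\infty(M).
\end{equation}
Chang and Wang \cite{CW} proved this passage to the limit on $\mathbb S^2$ and $\mathbb S^4$. Xiong \cite{X} treated all round and CR spheres, and pointed to related problems on manifolds. The dual endpoint differentiation goes back to Beckner \cite{Be} and Carlen--Loss \cite{CL}. These arguments start from an explicit constant. On $\Sn$ it is
\begin{equation}\label{YS}
Y_\gamma(\Sn)=\frac{\Gamma(n-a)}{\Gamma(a)}|\Sn|^{1-\frac{2a}n}=a\kappa_n+a^2\sigma_n+O(a^3),\qquad\kappa_n=(n-1)!\,|\Sn|,
\end{equation}
which defines $\sigma_n$. On a general $M$, (\ref{lim}) amounts to the expansion
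\begin{equation}\label{exp}
Y_\gamma(M)=a\kappa+a^2(\kappa'+\Lambda)+o(a^2),
\end{equation}
and fixed test functions give only the upper bound.

Our first result is Theorem \ref{t1} in Section 4. Suppose for simplicity that $P_n\ge0$ with only constants in its kernel; this is necessary for (\ref{lim}) when $\kappa>0$. Then
$$Y_\gamma(M)=o(a^2)+\begin{cases}
a\kappa+a^2(\kappa'+\Lambda),&\kappa<\kappa_n,\\
a\kappa+a^2\min\{\kappa'+\Lambda,\sigma_n\},&\kappa=\kappa_n,\\
a\kappa_n+a^2\sigma_n,&\kappa>\kappa_n.
\end{cases}$$
In the first case the extremals converge to minimizers of $F$. The threshold $\kappa_n$ is well known for $F$ itself \cite{BCY,CY,Br}; what is new is the behaviour of $Y_\gamma$. It follows that (\ref{lim}) holds for every conformally compact hyperbolic $3$-manifold, and there the second coefficient of $Y_\gamma$ computes the renormalized volume.

Our second result concerns remainder terms on $\Sn$. Let $\beta(n,\gamma)$ be the best constant in the inequality of Bianchi--Egnell \cite{BE} and Chen--Frank--Weth \cite{CFW},
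\begin{equation}\label{be}
\int_{\Sn}f\Pg f-Y_\gamma(\Sn)\|f\|_q^2\ge\beta(n,\gamma)\inf_{f_0}\int_{\Sn}(f-f_0)\Pg(f-f_0),
\end{equation}
and let $\beta_n$ be the best constant in
\begin{equation}\label{bo}
F(\omega)-\Lambda\ge\beta_n\inf_{\omega_0}\int_{\Sn}(\omega-\omega_0)P_n(\omega-\omega_0).
\end{equation}
Here $f_0$ and $\omega_0$ run over the functions for which the left hand sides vanish. Stability of the Moser--Onofri inequality was studied in \cite{CLT}. The solution of the Chang--Yang conjecture by Gui--Moradifam \cite{GM} and Gui--Li--Wei--Ye \cite{GLWY} gives $\beta_n\ge\frac12$. Theorem \ref{t2} in Section 5 shows that $\beta(n,\gamma)\to\beta_n$ as $a\to0$, uniformly in $n$, that the extremals converge, and that $\beta_n\to1$ as $n\to\infty$. The closest earlier result is that of Chen and Wang \cite{ChW}, for the opposite endpoint $\gamma\to0$ in fixed dimension. On the circle the best constant is explicit, by Peteranderl--Wei--Wu \cite{PWW}, who use the limit $a\to0$, and by Fang \cite{Fa}. For attainment in a Choquard variant of (\ref{bo}) on $\mathbb S^4$, see \cite{AC}.

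Section 2 collects what we need from scattering theory. Section 3 contains estimates which are uniform as $a\to0$. Their main tool is a piecewise linear map $M\to\R^n$, which transfers Lieb's inequality to $M$ with a loss of only $1+O(a)$. The two theorems are proved in Sections 4 and 5.

\section{Geometric Preliminary}

Below, $a$ is small, $c$ and $C$ are positive constants independent of $a$, and limits are taken along sequences $a\to0+$.

\subsection{The operators $\Pg$}
Let $(X^{n+1},g_+)$ be a connected, $C^2$ conformally compact Einstein manifold with smooth conformal infinity $(M,[h])$, possibly disconnected. We also allow the smoothly compactified, asymptotically Einstein metrics of \cite{GZ}. Near $M$ write $g_+=\rho^{-2}(d\rho^2+h_\rho)$ with $h_0=h$. For $f\in C^\infty(M)$ the scattering operator $S_a$ and the operator $\Pg$ are defined by
$$\triangle_+u=a(n-a)u,\quad u=\rho^a(f+\cdots)+\rho^{n-a}(S_af+\cdots);\qquad\Pg=d_\gamma S_a,\quad d_\gamma=4^\gamma\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}.$$
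Laplacians are nonnegative. Put $D=1+\triangle_h$, $\|f\|_{H^r}^2=\ip f{D^rf}$ and $\nu=\frac n2-\frac14$. The proof of Theorem \ref{t1} uses $g_+$ only through the following property.

\begin{lemma}\label{family}
$\Pg=D^\gamma+R_a$, where $R_a:H^\nu\to H^{-\nu}$ is holomorphic near $a=0$ and symmetric for real $a$. Moreover $P_n1=0$.
\end{lemma}

\begin{proof}
If the compactification is smooth, then by \cite{JS,GZ,FG} $\Pg$ is, near $a=0$, a holomorphic family of classical pseudodifferential operators with principal symbol $|\xi|^{2\gamma}$. It is symmetric for real $a$, and $P_n1=0$. So $R_a$ has order $2\gamma-1$, and the lemma follows. By \cite{CDLS} this covers $n=2$ and odd $n$.

For even $n\ge4$, $h_\rho$ is polyhomogeneous \cite{CDLS}. It equals a polynomial $\tilde h_\rho$ of degree $n$ in $\rho$, plus $\rho^n\ln\rho$ times a trace-free tensor, plus $O(\rho^{n+1/2})$. Replacing $h_\rho$ by $\tilde h_\rho$ near $M$ gives a smooth asymptotically Einstein metric $\tilde g_+$. Let $B(u,v)=\int_X(\ip{du}{dv}-a(n-a)uv)$ for $g_+$, let $\tilde B$ be the same form for $\tilde g_+$, and let $W$ be the integral of the difference of the integrands. Then
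$$|W(u,v)|\le C\int\rho^{-1/2}\big(|u|+|\rho\partial_\rho u|+|\nabla_hu|\big)\big(|v|+|dv|_{g_+}\big)\,d\rho\,dv_h .$$
Let $u_i,\tilde u_i$ be the solutions with data $f_i$. The Poisson kernel of $\tilde g_+$, and its derivatives under $\rho\partial_\rho$ and $\rho\nabla_h$, are $O\big((\rho/(\rho^2+\mathrm{dist}^2))^{n-\mathrm{Re}\,a}\big)$ \cite{MM,JS}. So Schur's test bounds the $L^2(M)$ norms of $\tilde u_i$, $\rho\partial_\rho\tilde u_i$ and $\nabla_h\tilde u_i$ by $C\rho^{\mathrm{Re}\,a}\|f_i\|_{H^1}$. (For $\nabla_h\tilde u_i(\rho,y)$, first subtract the constant $f_i(y)$ from the datum.)

For $a>0$ we have $w=u_1-\tilde u_1=\rho^{n-a}(S_a-\tilde S_a)f_1+o(\rho^{n-a})$, and Green's formula gives
$$(n-2a)\ip{(S_a-\tilde S_a)f_1}{f_2}=-W(\tilde u_2,\tilde u_1+w),\qquad B(w,\cdot)=-W(\tilde u_1,\cdot)\ \text{ on }H^1(X).$$
The spectrum of $\triangle_+$ has positive infimum, so $w$ is holomorphic near $a=0$ and $\|w\|_{H^1(X)}\le C\|f_1\|_{H^1}$. Thus $S_a-\tilde S_a$ is a holomorphic family of bounded symmetric forms on $H^1\supset H^\nu$.
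\end{proof}

Hence $\Qg$ is holomorphic in $H^{-\nu}$, and $\ker P_n$ is a finite dimensional subspace of $H^{n/2+1/4}\subset C(M)$. For $\varphi\in\ker P_n$ we may write $\Pg\varphi=aP'\varphi+O(a^2)$ in $H^{-n/2+1/8}$. Note that $P'1=Q$.

\begin{lemma}\label{coer}
If $P_n\ge0$, then $\ip v{\Pg v}\ge c\|v\|_{H^\gamma}^2$ for all $v\perp\ker P_n$.
\end{lemma}

\begin{proof}
Otherwise there are $v_a\perp\ker P_n$ with $\|v_a\|_{H^\gamma}=1$ and $1+\ip{v_a}{R_av_a}\le o(1)$. A subsequence converges in $H^\nu$ to some $v\perp\ker P_n$, and $\|v\|_{H^{n/2}}\le1$ by Fatou's lemma in the eigenfunction expansion. Since $\ip v{R_0v}\le-1$, we get $v\ne0$ and $\ip v{P_nv}\le0$, a contradiction.
\end{proof}

\subsection{The formal limit}
Let $\cY(f)=\ip f{\Pg f}/\|f\|_q^2$. We have the identity
\begin{equation}\label{quot}
\cY(1+a\omega)=\Big(a\int\Qg+2a^2\ip\Qg\omega+a^2\ip\omega{\Pg\omega}\Big)\Big(\int|1+a\omega|^q\Big)^{-2a/n}.
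\end{equation}
For smooth $\omega$ it gives $\cY(e^{a\omega})=a\kappa+a^2(\kappa'+F(\omega))+o(a^2)$. So (\ref{lim}) and (\ref{exp}) are equivalent. As $F$ is continuous on $H^{n/2}$, we always have
\begin{equation}\label{upper}
\limsup a^{-2}(Y_\gamma(M)-a\kappa)\le\kappa'+\Lambda.
\end{equation}

\subsection{Lieb's inequality}
On $\R^n$ the kernel of $\triangle^{-\gamma}$ is $c_a|x-y|^{-2a}$, where
$$c_a=\frac{4^a\Gamma(a)}{(4\pi)^{n/2}\Gamma(\gamma)}=\frac1{a\kappa_n}+O(1).$$
Lieb's theorem \cite{L} states that
\begin{equation}\label{hls}
\iint\frac{g_1(x)g_2(y)}{|x-y|^{2a}}\le L_a\|g_1\|_p\|g_2\|_p,\qquad L_a=\frac1{c_aY_\gamma(\Sn)}=1+aL'+O(a^2).
\end{equation}
Equality holds for $g_i=\mu_0^{1/p}$, where $\mu_0$ is the probability density proportional to $(1+|x|^2)^{-n}$.

On $M$ put $d=\min\{\mathrm{dist}_h,1\}$, $I(g_1,g_2)=\iint g_1(x)g_2(y)d^{-2a}$ and $I(g)=I(g,g)$. For a bounded probability density $\mu$,
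\begin{equation}\label{delta}
\frac{I(\mu)}{\|\mu\|_p^2}=L_a-a\,\delta(\mu)+o(a),\qquad\delta(\mu)=L'+2\iint\mu(x)\mu(y)\ln d+\frac2n\int\mu\ln\mu.
\end{equation}
The Euclidean analogue of $\delta$ is dilation invariant. It vanishes at $\mu_0$, as one sees by differentiating the case of equality \cite{Be,CL}. Truncating and dilating $\mu_0$ in normal coordinates, we obtain for each $x_0\in M$ densities $\mu_k$ with
\begin{equation}\label{muk}
\operatorname{supp}\mu_k\to\{x_0\},\qquad\delta(\mu_k)\to0,\qquad\int\mu_k\ln\mu_k\to\infty.
\end{equation}

\section{Uniform Estimates near the Critical Order}

\subsection{Estimates for the kernel $d^{-2a}$}
A sequence $g=g_a$ with $\|g\|_p=1$ \emph{concentrates at} $x_0$ if $|g|^p$ converges weakly to the Dirac mass at $x_0$.

\begin{lemma}\label{hlsM}
$|I(g_1,g_2)|\le(1+Ca)\|g_1\|_p\|g_2\|_p$. If $g$ concentrates at $x_0$, then $I(g)\le L_a+o(a)$.
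\end{lemma}

\begin{proof}
We may assume that the functions are nonnegative. Take a smooth triangulation of $M$ with $N$ top dimensional simplices, one of which contains $x_0$ in its interior. Send the vertices to points of $\R^n$ in general position and extend affinely on each simplex. This gives a Lipschitz map $\Phi:M\to\R^n$ which is at most $N$ to one and has Jacobian $J\ge c$ almost everywhere. After composing with a linear map, $d\Phi(x_0)$ is an isometry.

The push-forward of $g\,dv_h$ has density $\tilde g(z)=\sum_{\Phi(x)=z}g(x)/J(x)$. If $\theta>0$ is a function whose sum over each fibre is at most $1$, H\"older's inequality in the fibres gives
\begin{equation}\label{push}
\int_{\R^n}\tilde g^p\le\int_M(\theta J)^{1-p}g^p.
\end{equation}
Now $p-1=O(a)$ and $d^{-2a}\le C^a|\Phi(x)-\Phi(y)|^{-2a}$. So the first claim follows from (\ref{hls}) and (\ref{push}) with $\theta=1/N$.

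Given $\varepsilon>0$, choose a ball $B$ about $x_0$, inside its simplex, on which $J\ge e^{-\varepsilon}$ and $|\Phi(x)-\Phi(y)|\le e^\varepsilon d$. Let $\theta=e^{-\varepsilon}$ on $B$ and $\theta=(1-e^{-\varepsilon})/N$ elsewhere. Concentration and (\ref{push}) give $\|\tilde g\|_p^2\le1+C\varepsilon a+o(a)$. Also
$$|\Phi(x)-\Phi(y)|^{-2a}\ge d^{-2a}\big(1-2\varepsilon a-Ca\mathbf 1_{(B\times B)^c}\big).$$
Hence $I(g)\le L_a\|\tilde g\|_p^2+2\varepsilon aI(g)+CaI(g,g\mathbf 1_{B^c})\le L_a+C\varepsilon a+o(a)$.
\end{proof}

The next lemma is a dual form of Aubin's improvement under a moment condition \cite{Au}.

\begin{lemma}\label{dich}
Suppose $\|g\|_p=1$ and $I(|g|)\ge1-Ca$. Along a subsequence, either $g$ concentrates at a point, or $\|g\|_1\ge1-Ca$.
\end{lemma}

\begin{proof}
Assume that $g\ge0$, and that $g^p$ converges weakly to a measure which is not a Dirac mass. Let $\iota$ embed $M$ smoothly in the unit sphere of some $\R^m$. Then $z=\int\iota\,g^p$ satisfies $|z|\le1-c$. Put $\psi=(\iota-z)/2$. Since $|\psi_i|\le1$ and $\int\psi_ig^p=0$, we have $\|g(1\pm\psi_i)\|_p^p\le2^{p-1}$. Averaging Lemma \ref{hlsM} over the two signs gives $I(g)+I(g\psi_i)\le1+Ca$. Therefore
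$$\iint g(x)g(y)(d^{-2a}-1)\,\psi(x)\cdot\psi(y)\le\sum_iI(g\psi_i)\le Ca.$$
But $\psi(x)\cdot\psi(y)\ge c-Cd$ and $0\le d(d^{-2a}-1)\le Ca$. Hence $I(g)-\|g\|_1^2\le Ca$.
\end{proof}

\subsection{The Green's function}
Let $\Pi$ be the $L^2$ projection onto constants. We call a kernel \emph{regular} if it is continuous in $(a,x,y)$ up to $a=0$.

\begin{lemma}\label{green}
Suppose $P_n\ge0$ and $\ker P_n=\R$. Let $G_a$ invert $(1-\Pi)\Pg(1-\Pi)$ on functions of mean zero, with $G_a1=0$. Then $G_a:H^{-\nu}\to C(M)$ is continuous in $a$, and the kernel of $G_a$ is $c_a(d^{-2a}-1)$ plus a regular kernel. Moreover
\begin{equation}\label{U}
\|\tau+v\|_q^2\le(1+Ca)\big(\tau^2+c_a\ip v{\Pg v}\big)\qquad\text{for }\tau\in\R,\ \int v=0.
\end{equation}
\end{lemma}

\begin{proof}
We have $D^{-\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty t^{\gamma-1}e^{-tD}dt$. For $t\le1$ the kernel of $e^{-tD}$ is $(4\pi t)^{-n/2}e^{-d^2/4t}+O(t^{1-n/2})$, and
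$$\int_0^1t^{-a-1}e^{-d^2/4t}dt=4^a\Gamma(a)d^{-2a}-\frac1a+\int_1^\infty t^{-a-1}(1-e^{-d^2/4t})\,dt.$$
So the kernel of $D^{-\gamma}$ has the asserted form. With $\tilde R_a=(1-\Pi)R_a(1-\Pi)$,
$$G_a+\Pi=D^{-\gamma}-D^{-\gamma}\tilde R_a(1+D^{-\gamma}\tilde R_a)^{-1}D^{-\gamma}.$$
On $H^\nu$ the operator $D^{-\gamma}\tilde R_a$ is compact and norm continuous in $a$, and $1+D^{-n/2}\tilde R_0$ is injective. So the inverse above is norm continuous. Also $(a,x)\mapsto D^{-\gamma}\delta_x$ is continuous into $H^\nu$ for $a<\frac18$. This proves the claims about $G_a$.

By Lemma \ref{hlsM} we now have $c_a(\int g)^2+\ip g{G_ag}\le c_a(1+Ca)\|g\|_p^2$. Together with
$$\ip{\tau+v}g^2\le\big(c_a^{-1}\tau^2+\ip v{\Pg v}\big)\Big(c_a\Big(\int g\Big)^2+\ip g{G_ag}\Big),$$
this gives (\ref{U}).
\end{proof}

\subsection{Compactness}
We call a sequence $f=f_a$ \emph{tame} if $f$ is a nonzero multiple of $1+a\omega_a$, where $\int\omega_a=0$ and $\|\omega_a\|_{H^\gamma}\le C$.

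\begin{lemma}\label{comp}
Let $f$ be tame. Along a subsequence, $\omega_a$ converges to some $\omega\in H^{n/2}$ in every $H^r$ with $r<n/2$. Moreover $|1+a\omega_a|^q\to e^{n\omega}$ in $L^1$, $\liminf\ip{\omega_a}{\Pg\omega_a}\ge\ip\omega{P_n\omega}$, and
\begin{equation}\label{lower}
\cY(f)\ge a\kappa+a^2(\kappa'+F(\omega))+o(a^2).
\end{equation}
\end{lemma}

\begin{proof}
Rellich's theorem, Fatou's lemma and Lemma \ref{family} give the convergence in $H^r$ and almost everywhere, and the lower semicontinuity. Inequality (\ref{U}) applies to the family $D^\gamma-\Pi$ in place of $\Pg$. With $\tau=1$ and $v=\pm2a\omega_a$ it gives $\int(1+2a|\omega_a|)^q\le C$. Thus for fixed $m$,
$$\int_{|\omega_a|>m}|1+a\omega_a|^q\le C\Big(\frac{1+am}{1+2am}\Big)^q\longrightarrow Ce^{-nm}.$$
On $\{|\omega_a|\le m\}$ the integrand is at most $e^{nm}$. This proves the $L^1$ convergence, and (\ref{lower}) follows from (\ref{quot}).
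\end{proof}

\section{Inequalities on the Conformal Infinity}

We use the following condition on the kernel:
\begin{equation}\label{K}
\int Q\varphi>\kappa\max\varphi\quad\text{and}\quad\ip\varphi{P'\varphi}>\kappa\max\varphi^2\qquad\text{for all nonconstant }\varphi\in\ker P_n.
\end{equation}
It is vacuous if $\ker P_n=\R$. For $\kappa\ge0$ it is equivalent to $\ker P_n=\R$, as one sees by adding the first inequalities for $\varphi$ and $-\varphi$.

\begin{theorem}\label{t1}
Suppose that $P_n\ge0$ and that (\ref{K}) holds.
\begin{itemize}
\item[(a)] If $\kappa<\kappa_n$, then (\ref{lim}) and (\ref{exp}) hold. If $\|f_a\|_q=1$ and $\cY(f_a)=Y_\gamma(M)+o(a^2)$, then along a subsequence $|f_a|^q\to e^{n\omega}$ in $L^1$, where $\omega$ minimizes $F$.
\item[(b)] If $\kappa=\kappa_n$, then $\Lambda$ is finite and $Y_\gamma(M)=a\kappa+a^2\min\{\kappa'+\Lambda,\sigma_n\}+o(a^2)$.
\item[(c)] If $\kappa>\kappa_n$, then $\Lambda=-\infty$ and $Y_\gamma(M)=Y_\gamma(\Sn)+o(a^2)$.
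\end{itemize}
Conversely, (\ref{lim}) always implies $P_n\ge0$, and (\ref{K}) with $\ge$ in place of $>$. In particular, for any $M$ with $\kappa>0$, (\ref{lim}) holds if and only if $P_n\ge0$, $\ker P_n=\R$, and either $\kappa<\kappa_n$, or $\kappa=\kappa_n$ and $\kappa'+\Lambda\le\sigma_n$.
\end{theorem}

\begin{proof}
Take any sequence $f=f_a$ with
\begin{equation}\label{almost}
\|f\|_q=1,\qquad\ip f{\Pg f}=Y_\gamma(M)+o(a^2).
\end{equation}
If $\kappa<\kappa_n$, then $f$ has a tame subsequence by Lemma \ref{sub} below. Comparing (\ref{lower}) with (\ref{upper}) gives $F(\omega)=\Lambda$. Since $F$ is unchanged when a constant is added to $\omega$, this proves (a).

Let $\kappa\ge\kappa_n$. The upper bounds in (b) and (c) are (\ref{upper}) and Lemma \ref{pos}, which also gives $\Lambda=-\infty$ in (c). We apply Lemma \ref{crit}. In its first alternative $\kappa=\kappa_n$ and we use (\ref{lower}). In its second alternative, if $\kappa>\kappa_n$, the bracket in (\ref{conc}) is negative, so $Y_\gamma(M)\ge Y_\gamma(\Sn)+o(a^2)$. If instead $\kappa=\kappa_n$, then (\ref{conc}) gives
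$$Y_\gamma(M)\ge a\kappa+a^2\min\{\sigma_n,\ \sigma_n-\kappa^2m_0(x_0,x_0)\}+o(a^2).$$
By Lemma \ref{pos} this minimum is at least $\min\{\sigma_n,\kappa'+\Lambda\}$. In both alternatives the coefficient of $a^2$ in the lower bound is finite, so for $\kappa=\kappa_n$ (\ref{upper}) shows that $\Lambda$ is finite.

For the converse, (\ref{exp}) gives $Y_\gamma(M)=a\kappa+O(a^2)$. Letting $a\to0$ in (\ref{sob}) gives $P_n\ge0$. Dividing first by $a$, we get $\ip\varphi{P'\varphi}\ge\kappa\max\varphi^2$ on $\ker P_n$. For $1+\varepsilon\varphi$ and $\varepsilon\downarrow0$ this yields $\int Q\varphi\ge\kappa\max\varphi$. If $\kappa>0$, applying the last inequality to $\pm\varphi$ shows that $\varphi$ is constant.
\end{proof}

\begin{lemma}\label{sub}
In case (a), every sequence satisfying (\ref{almost}) has a tame subsequence.
\end{lemma}

\begin{proof}
By (\ref{upper}), $\cY(f)\le a\kappa+Ca^2$. First let $\kappa\ge0$, so that $\ker P_n=\R$. Write $f=\tau+v$ with $\int v=0$, and put $E=\ip v{\Pg v}$. By Lemma \ref{coer},
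\begin{equation}\label{split}
\ip f{\Pg f}\ge a\kappa\tau^2+E-Ca^2\tau^2-Ca|\tau|\sqrt E.
\end{equation}
By (\ref{U}), $\ip f{\Pg f}\le a\kappa\tau^2+Ca^2\tau^2+(\kappa/\kappa_n+Ca)E$. As $\kappa<\kappa_n$, we get $E\le Ca^2\tau^2$. So $f$ is tame.

Now let $\kappa<0$. For $\varphi\in\ker P_n$ and $v\perp\ker P_n$, Lemma \ref{coer} gives
\begin{equation}\label{split2}
\ip{\varphi+v}{\Pg(\varphi+v)}\ge a\ip\varphi{P'\varphi}+c\|v\|_{H^\gamma}^2-Ca^2\|\varphi\|_2^2.
\end{equation}
Apply this to $f$, which is bounded in $L^2$. Along a subsequence $\|f-\varphi_0\|_{H^\gamma}\to0$, where $\varphi_0\in\ker P_n$, $|\varphi_0|\le1$ and $\ip{\varphi_0}{P'\varphi_0}\le\kappa$. By (\ref{K}), $\varphi_0$ is one of the constants $\pm1$. So $f$ is a multiple of $1+a\omega_a$ with $\int\omega_a=0$, and $\ell=\|\omega_a\|_{H^\gamma}$ satisfies $a\ell\to0$.

For a bounded probability density $\mu$, H\"older's inequality gives $\|1+a\omega_a\|_q^2\ge1+2a\int\omega_a\mu-C_\mu a$. Since $\cY(f)\le a\kappa+Ca^2<0$, it follows that
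$$\ip{\omega_a}{\Pg\omega_a}+2\ip\Qg{\omega_a}-2\kappa\int\omega_a\mu\le C_\mu.$$
Suppose $\ell\to\infty$, and let $v$ be the component of $\omega_a$ orthogonal to $\ker P_n$. By (\ref{split2}) the first term is at least $c\|v\|_{H^\gamma}^2-o(\ell)$. Hence $\|v\|_{H^\gamma}^2\le C\ell$, and a subsequence of $\omega_a/\ell$ converges to a nonzero $\varphi_1\in\ker P_n$ of mean zero. It satisfies $\int Q\varphi_1\le\kappa\int\varphi_1\mu$ for every $\mu$. This contradicts (\ref{K}).
\end{proof}

\begin{lemma}\label{pos}
In cases (b) and (c), $\Pg>0$, and there is a regular kernel $m_a$ with
\begin{equation}\label{inv}
\Pg^{-1}(x,y)=c_ad^{-2a}-\frac\eta a+m_a(x,y),\qquad\eta=\frac1{\kappa_n}-\frac1\kappa\ge0.
\end{equation}
Moreover $Y_\gamma(M)\le Y_\gamma(\Sn)$. In case (b), $\kappa'+\Lambda\le\sigma_n-\kappa^2m_0(x_0,x_0)$ for every $x_0$. In case (c), $\Lambda=-\infty$.
\end{lemma}

\begin{proof}
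The function $\chi=1-aG_a\Qg$ is $\Pg$-orthogonal to the functions of mean zero, and
$$\ip\chi{\Pg\chi}=a\int\Qg-a^2\ip\Qg{G_a\Qg}>0.$$
So $\Pg>0$ and $\Pg^{-1}=G_a+\chi\otimes\chi/\ip\chi{\Pg\chi}$. Now Lemma \ref{green} gives (\ref{inv}).

By duality, $1/Y_\gamma(M)=\sup\ip g{\Pg^{-1}g}/\|g\|_p^2$. For fixed $a$, test with truncated extremals of (\ref{hls}) shrinking to a point. Then $\|g\|_1/\|g\|_p\to0$, and we get $1/Y_\gamma(M)\ge c_aL_a=1/Y_\gamma(\Sn)$.

For a fixed bounded probability density $\mu$, the formula for $\Pg^{-1}$ shows that $f=\Pg^{-1}\mu$ is tame. By H\"older's inequality, $\ip\mu{\Pg^{-1}\mu}/\|\mu\|_p^2\le1/\cY(f)$. Subtract $1/(a\kappa)$ from both sides, and let $a\to0$ using (\ref{delta}), (\ref{inv}) and (\ref{lower}):
$$-\frac{\sigma_n}{\kappa_n^2}-\frac{\delta(\mu)}{\kappa_n}+\frac{2\eta}n\int\mu\ln\mu+\iint m_0(x,y)\mu(x)\mu(y)\le-\frac{\kappa'+\Lambda}{\kappa^2}.$$
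The densities (\ref{muk}) give the last two claims.
\end{proof}

\begin{lemma}\label{crit}
In cases (b) and (c), let $f$ satisfy (\ref{almost}). Along a subsequence, either $\kappa=\kappa_n$ and $f$ is tame, or there are $x_0\in M$ and numbers $t=t_a$ with $|t|\le1+o(1)$ such that
\begin{equation}\label{conc}
\frac1{\ip f{\Pg f}}\le\frac1{Y_\gamma(\Sn)}+t^2\Big[m_0(x_0,x_0)-\frac\eta a\Big]+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $g=|f|^{q-2}f$ and $t=\int g$. Then $\|g\|_p=1=\ip fg$, so
$$\frac1{\ip f{\Pg f}}\le\ip g{\Pg^{-1}g}=c_aI(g)-\frac\eta at^2+\iint m_a(x,y)g(x)g(y).$$
By Lemma \ref{pos}, $\ip f{\Pg f}\le a\kappa_n+Ca^2$. Hence $I(|g|)\ge1-Ca$, and Lemma \ref{dich} applies. If $g$ concentrates at $x_0$, the last integral is $t^2m_0(x_0,x_0)+o(1)$, and Lemma \ref{hlsM} gives (\ref{conc}).

Otherwise $\mu=|f|^q$ satisfies $\int(\mu-\mu^{1-1/q})\le Ca$. The integrand is at least $-1/q$, so $(1-m^{-1/q})\int_{\mu>m}\mu\le Ca$ for $m>1$. For a large fixed $m$, the sets $\{\mu>m\}$ and $\{\mu<1/m\}$ therefore each carry mass at most $\frac13$. Thus $|f|\ge m^{-1/q}\ge1-Ca$ on a set of volume at least $1/(3m)$.

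In the notation of (\ref{split}) this gives $1-|\tau|\le Ca+C\|v\|_2\le Ca+C\sqrt E$. Also $|\tau|\le1+Ca$ by H\"older's inequality. Now (\ref{split}) yields
$$E+a(\kappa-\kappa_n)\tau^2\le Ca^2+Ca\sqrt E.$$
Hence $E\le Ca^2$, $|\tau|\to1$ and $\kappa=\kappa_n$.
\end{proof}

For $n=2$ no hypothesis is needed. The relation between $\kappa'$ and the volume used below comes from \cite{FG,CQY}; we recompute it to fix the constants.

\begin{corollary}
Let $X^3$ be any conformally compact hyperbolic manifold. Let $h$ be a metric of constant curvature $K\in\{1,0,-1\}$ in its conformal infinity, and let $V$ be the constant term in the expansion of $\mathrm{Vol}\{\rho>\varepsilon\}$. Then (\ref{lim}) holds, and with $\kappa=2\pi\chi(M)$,
$$Y_\gamma(M)=(1-\gamma)\kappa-(1-\gamma)^2\Big(4V+\kappa\big(1+2\Gamma'(1)+\ln(4|M|_h)\big)\Big)+o\big((1-\gamma)^2\big).$$
\end{corollary}

\begin{proof}
Here $P_2=\triangle_h$ and $Q=K$. According as the limit set is empty, has two points, or is infinite, we have $X=\mathbb H^3$, or $M$ is connected and flat, or all components of $M$ are hyperbolic. In each case $\Lambda=F(0)=-\kappa\ln|M|_h$, by Onofri's or Jensen's inequality.

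The volume form of $g_+$ is $\rho^{-3}(1-\frac K2\rho^2+O(\rho^4))\,d\rho\,dv_h$. So for locally constant $\varphi$ the solution with datum $\varphi$ is
$$u_a=\rho^a\big(1+\tfrac K4\rho^2\big)\varphi+\rho^{2-a}S_a\varphi+O(\rho^{5/2}),$$
uniformly for complex $a$ near $0$. Moreover $d_\gamma=-4a\big(1-a(1+2\Gamma'(1)+\ln4)+O(a^2)\big)$. Green's formula for the harmonic function $u_0$ gives
$$\ip\varphi{P'\varphi}=-4\ip\varphi{S_0\varphi}=K\int_M\varphi^2+2\int_X|du_0|^2.$$
Thus (\ref{K}) holds also when $K=-1$.

For $\varphi=1$, write $S_a1=-\frac K4+aS'+O(a^2)$. Then
$$U=\partial_au_a|_{a=0}=\ln\rho+\rho^2\big(\tfrac K2\ln\rho+S'\big)+O(\rho^{5/2})$$
satisfies $\triangle_+U=2$. Integrating over $\{\rho>\varepsilon\}$ gives $V=\int S'$. Hence $\kappa'=-4V-\kappa(1+2\Gamma'(1)+\ln4)$, and Theorem \ref{t1}(a) settles $K\le0$. For $\mathbb H^3$ we have $V=-2\pi\ln2$, and the formula is (\ref{YS}).
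\end{proof}

\begin{remark}
The minimum in (b) is needed. Change the metric of $\mathbb H^3$ on a compact set so that the volume decreases by $v>0$. The computation above gives $\kappa'+\Lambda=\sigma_2+4v$. So the limit in (\ref{lim}) equals $F(\omega)-\Lambda+4v$, and the continuation misses Onofri's constant. This metric is Einstein only near infinity. We do not know whether $\kappa'+\Lambda>\sigma_n$ can occur in (b) for an Einstein metric. The only case in which Theorem \ref{t1} does not decide (\ref{lim}) is $\kappa\le0$ with equality in (\ref{K}) for some nonconstant $\varphi$.
\end{remark}

\section{Inequalities with Remainder on $\Sn$}

\begin{theorem}\label{t2}
The sharp inequality (\ref{bo}) is the limit of the sharp inequalities (\ref{be}), uniformly in the dimension:
$$\lim_{a\to0+}\ \sup_{n\ge2}\big|\beta(n,\tfrac n2-a)-\beta_n\big|=0.$$
For each $n\ge2$ the constant $\beta_n$ is attained. Up to conformal maps and scalar factors, extremals of (\ref{be}) have the form $1+a\omega_a$, where a subsequence of $\omega_a$ converges to an extremal of (\ref{bo}) in every $H^r$, $r<n/2$. Finally,
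$$1-Cn^{-1/3}\le\beta_n<\frac n{n+1}$$
with an absolute constant $C$, and $\beta_n>\frac12$ for $n\ge3$.
\end{theorem}

Here an extremal is a function for which both sides are equal and nonzero. Those of (\ref{be}) exist by K\"onig \cite{K2}.

\begin{proof}
In this section norms and pairings refer to the probability measure on $\Sn$, bars denote averages, and $a\le\frac14$. The operator $A=\Pg/\Pg(1)$ has eigenvalues
$$\lambda_k(q)=\prod_{i=0}^{k-1}\frac{n-n/q+i}{n/q+i},$$
and (\ref{sob}) reads $\|u\|_q^2\le\ip u{Au}$. For a conformal map $\phi$ with Jacobian $J_\phi$, put $u_\phi=J_\phi^{1/q}\,u\circ\phi$ and $\omega_\phi=\omega\circ\phi+\frac1n\ln J_\phi$.

The squared $A$-distance from $u$ to the optimizers is $\ip u{Au}-\max_\phi\overline{u_\phi}^{\,2}$, and the maximum is attained \cite{K2}. We call $u$ \emph{normalized} if $\bar u=1=\max_\phi|\overline{u_\phi}|$. The first variation in $\phi$ shows that $v=u-1$ then contains only harmonics of degree at least $2$. With $s^2=\ip v{Av}$ we obtain
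$$1-\beta(n,\gamma)=\sup\{\mathcal R(u):u\ne1\text{ normalized}\},\qquad\mathcal R(u)=\frac{\|u\|_q^2-1}{s^2}\in[0,1].$$
Similarly let $\mathcal E(\omega)=\frac n{(n-1)!}\ip\omega{P_n\omega}$. The quantity $\mathcal E(\omega_\phi)+2n\overline{\omega_\phi}$ does not depend on $\phi$ \cite{Be}, and the squared $\mathcal E$-distance to the optimizers is $\inf_\phi\mathcal E(\omega_\phi)$. Hence
\begin{equation}\label{on}
2\ln\fint e^{n\omega}\le(1-\beta_n)\mathcal E(\omega)\qquad\text{if }\bar\omega=0=\max_\phi\overline{\omega_\phi},
\end{equation}
and a nonzero such $\omega$ giving equality is an extremal.

By Lemma \ref{test} below, $\limsup\beta(n,\gamma)\le\beta_n<\frac n{n+1}$. Fix $n$, and take normalized $u=1+a\omega_a$ with $\mathcal R(u)=1-\beta(n,\gamma)+o(1)$. Along a subsequence, $\mathcal R(u)\to\mathcal R_0\ge1-\beta_n>\frac1{n+1}$, and
$$qs^2=\frac{n\,\Gamma(1+a)}{\Gamma(n-a)}\ip{\omega_a}{\Pg\omega_a}\longrightarrow\mathcal E_0\in[0,\infty].$$
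Lemma \ref{small} excludes $\mathcal E_0=0$, and Lemma \ref{large} excludes $\mathcal E_0=\infty$. So $u$ is tame. Let $\omega$ be the limit given by Lemma \ref{comp}. For fixed $\phi$ we have $1\ge\overline{u_\phi}=1+a\overline{\omega_\phi}+o(a)$, so (\ref{on}) applies to $\omega$. Thus
$$\mathcal R_0\mathcal E_0=\lim q(\|u\|_q^2-1)=2\ln\fint e^{n\omega}\le(1-\beta_n)\mathcal E(\omega)\le(1-\beta_n)\mathcal E_0.$$
Equality must hold throughout. Hence $\beta(n,\gamma)\to\beta_n$, and $\omega$ is an extremal.

Now let $n$ and $a\le\frac14$ be arbitrary. If $\zeta\le\frac16$ in Lemma \ref{small}, then $\mathcal R(u)\le C/n$. Otherwise $qs^2\ge n/72$, so $(q-2)\min\{1,s^2\}\ge n/144$ and we use Lemma \ref{large}. Therefore $1-Cn^{-1/3}\le\beta(n,\gamma)\le1$ with $C$ absolute. The same bounds follow for $\beta_n$, and they make the convergence uniform in $n$.

Finally let $n\ge3$. By \cite[Theorem 1.2]{GLWY}, a nonconstant $\omega$ with $\fint xe^{n\omega}=0$ satisfies $2\ln\fint e^{n(\omega-\bar\omega)}<\frac12\mathcal E(\omega)$. Some conformal image of an extremal satisfies this constraint, by Hersch's lemma. So $\beta_n>\frac12$.
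\end{proof}

\begin{lemma}\label{test}
For fixed $n\ge2$, $\limsup\beta(n,\gamma)\le\beta_n<\frac n{n+1}$.
\end{lemma}

\begin{proof}
Up to a rotation, $J_\phi=(\cosh r-x_1\sinh r)^{-n}$ with $r\ge0$. The function $j(r)=-\frac1n\fint\ln J_\phi$ satisfies $j(r)\ge c\min\{r^2,1\}$ and tends to infinity with $r$. The function $\psi_a(r)=\fint J_\phi^{1/q}$ is a positive radial solution of $\triangle_+\psi=a(n-a)\psi$ on $\mathbb H^{n+1}$, so it is decreasing.

Let $\omega$ be smooth and $u=e^{a\omega}$. Choose $r_0$ with $j(r_0)>2\|\omega\|_\infty$. Since $\psi_a(r_0)=1-aj(r_0)+O(a^2)$, for small $a$ and $r\ge r_0$ we have $\overline{u_\phi}\le e^{a\|\omega\|_\infty}\psi_a(r_0)<\bar u$. So the maximizing $\phi$ stays in a compact set, on which $(u_\phi-1)/a\to\omega_\phi$ uniformly in $C^\infty$. Hence the infimum in (\ref{be}) is at least $a^2$ times that in (\ref{bo}), up to $o(a^2)$. As (\ref{lim}) holds on $\Sn$ \cite{X}, the first inequality follows by density of smooth functions.

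For the second we use K\"onig's test function \cite{K1}. Let $n\omega=\varepsilon Z$ with $Z=x_1x_2+x_2x_3+x_3x_1$. Since $\fint Z\circ\phi=O(\min\{r^2,1\})$, (\ref{on}) applies for small $\varepsilon>0$. Its left side is $\varepsilon^2\fint Z^2+\frac{\varepsilon^3}3\fint Z^3+O(\varepsilon^4)$ with $\fint Z^3>0$, while $\mathcal E(\omega)=(n+1)\varepsilon^2\fint Z^2$.
\end{proof}

\begin{lemma}\label{small}
Let $\alpha=q/\lambda_2(q)$, so that $\alpha\le2/n$ and $\alpha\to\frac1{n+1}$ as $a\to0$. Let $u$ be normalized and $\zeta=(\alpha qs^2)^{1/2}\le\frac16$. Then $\mathcal R(u)\le\alpha(1+C\zeta)$ with $C$ absolute.
\end{lemma}

\begin{proof}
For $2\le r\le q$ the ratio $\lambda_k(r)/\lambda_k(q)$ is nonincreasing in $k$, and $\lambda_2(r)\le(r-1)^2$. So the Sobolev inequality with exponent $r$ gives $\|qv\|_r\le(r-1)\zeta$. By Taylor's formula,
$$|1+v|^q\le1+qv+\frac{(qv)^2}2+\sum_{3\le r\le q}\frac{|qv|^r}{r!}+|v|^q.$$
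Hence $\fint|u|^q\le1+\frac12\zeta^2+\sum_{r\ge3}(e\zeta)^r+\zeta^q$. By concavity, $\|u\|_q^2-1\le(\zeta^2+C\zeta^3)/q$.
\end{proof}

The last lemma handles all concentrating sequences at once. Its proof applies the second variation argument of Frank and Lieb \cite{FL} to a penalized functional.

\begin{lemma}\label{large}
If $u$ is normalized, then $\mathcal R(u)\le5\big((q-2)\min\{1,s^2\}\big)^{-1/3}$.
\end{lemma}

\begin{proof}
Let $H(g)=\ip g{A^{-1}g}\le\|g\|_p^2$ and $y(g)=H(g)-\bar g^2$. The operator $\sum_jx_jA^{-1}x_j$ acts on constants by $1/\lambda_1=p-1$. On harmonics of degree $k\ge1$ it acts by
$$\frac{k\lambda_{k-1}^{-1}+(k+n-1)\lambda_{k+1}^{-1}}{2k+n-1}=\frac1{\lambda_k}\Big(1+\frac{(n-2a)(1-a)}{(k+a-1)(k+n-a)}\Big)\ge\frac1{\lambda_k}.$$
Therefore
\begin{equation}\label{fl}
\sum_jH(x_jg)-(p-1)H(g)\ge(2-p)\,y(g).
\end{equation}

Put $m=\min\{1,s\}$, $\varepsilon=((q-2)m^2)^{-1/3}$ and $T=\varepsilon\sqrt{1+s^2}$. With $a$ and $u$ fixed, take a maximizing sequence $g$, $\|g\|_p=1$, for the bounded functional
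$$\mathcal W(g)=\frac{\ip ug}{\|g\|_p}+T\frac{H(g)}{\|g\|_p^2}.$$
The value is unchanged if $(u,g)$ is replaced by $(u_\phi,J_\phi^{1/p}g\circ\phi)$. By Hersch's lemma we may thus assume $\fint x|g|^p=0$, with $u$ replaced by a conformal image $u'$. Then
$$\|(1+tx_j)g\|_p=1+\frac{p-1}2t^2\fint x_j^2|g|^p+O(t^3).$$
The functions $t\mapsto\mathcal W((1+tx_j)g)$ have uniformly bounded third derivatives on $|t|\le\frac12$. So their second derivatives at $0$ are at most $o(1)$ along the sequence. Summing over $j$ and using (\ref{fl}), we get
$$T(2-p)\,y(g)\le\frac{p-1}2\ip{u'}g+o(1).$$
Now $\ip{u'}g\le\sqrt{1+s^2}$ and $\frac{p-1}{2-p}=\frac1{q-2}$. Hence $y(g)\le\varepsilon^2m^2+o(1)$.

The average $\tau$ of $u'$ satisfies $|\tau|\le1$, because $u$ is normalized. So
$$\ip{u'}g\le\tau\bar g+\sqrt{1+s^2-\tau^2}\sqrt{y(g)}\le\sqrt{H(g)}+s\sqrt{y(g)}\le1+\varepsilon ms+o(1).$$
Thus $\sup\mathcal W\le1+\varepsilon ms+T$.

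On the other hand, take $g$ with $\|g\|_p=1$ and $\ip ug=\|u\|_q\ge1$. Then $H(g)\ge(1+s^2)^{-1}$ by the Cauchy--Schwarz inequality. It follows that
$$\|u\|_q\le1+\varepsilon ms+\frac{Ts^2}{1+s^2}\le1+2\varepsilon ms.$$
So $\mathcal R(u)\le4\varepsilon+4\varepsilon^2$. Since also $\mathcal R(u)\le1$, we obtain $\mathcal R(u)\le5\varepsilon$.
\end{proof}

\begin{remark}
We do not determine $\beta_n$ in closed form, and we do not expect the rate $n^{-1/3}$ to be optimal.
\end{remark}

\end{document}
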